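# Sharp bounds for the effect of the pedigree on gene genealogies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any diploid Cannings model with pair coalescence probability $c$. We compare the law of the genealogy of $n$ genes given the pedigree with its law given only the offspring matrices. The mean squared Hellinger distance between them is at most an absolute constant times $n\sqrt c+n^2c\log(1/c)$. The bound covers the whole genealogy with its exact generation numbers, and it is attained up to a constant for all $n$. For fixed $n$, the optimal universal rate in total variation is $c^{1/4}$. In the Wright–Fisher model, the quenched and annealed genealogies are asymptotically indistinguishable if and only if $n=o(\sqrt{N/\log N})$. A multi-locus version allows arbitrary recombination. It implies the quenched limit theorem of Alberti, Birkner, Fan and Wakeley, and the extension to linked loci that they predicted.

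## 1. Introduction

### 1.1 The model

Generations $g=0,1,\dots$ are counted backwards. Each has individuals $[N]$ and chromosomes $\mathcal C=[N]\times\{0,1\}$. An *offspring matrix* is a symmetric matrix $V$ of nonnegative integers with $V_{ii}=0$ and $\sum_{i<j}V_{ij}=N$. Put $V_i=\sum_jV_{ij}$.

Given $V$, list each pair $\{i,j\}$ exactly $V_{ij}$ times. Assign these $N$ pairs to the $N$ children by a uniform bijection, and order each pair by a fair coin. This gives a *parent map* $f:\mathcal C\to[N]$, where $f(z)$ is the parent that transmitted chromosome $z$.

Let $V$ have any law, and let $(V^g,f_g)_{g\ge0}$ be independent copies of $(V,f)$. The map $f_g$ describes *step* $g$, from generation $g$ to generation $g+1$. The *pedigree* is $G=(f_g)$, and it determines $\mathbf V=(V^g)$. This is the diploid Cannings model of [3], except that we do not require the law of $V$ to be invariant under relabelling. The pair coalescence probability is
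$$c=\mathbb E\,c(V),\qquad c(V)=\frac{\sum_iV_i(V_i-1)}{8N(N-1)} .$$

Each chromosome carries $\ell$ loci. The *meioses* $M_{g,z}\in\{0,1\}^\ell$ are i.i.d. and independent of $G$. Their law $\theta$ is invariant under exchanging $0$ and $1$, and is otherwise arbitrary. The gene at locus $l$ of chromosome $z$ in generation $g$ is inherited from chromosome $(f_g(z),M_{g,z}(l))$.

Fix $n$ distinct chromosomes in generation $0$ and follow their $m=n\ell$ genes. Let $\Pi_g$ be the partition of these genes by ancestral chromosome in generation $g$. Its blocks are the *lineages*, and $b_g$ is their number. Let $H_g$ record $\Pi_g$ together with which lineages share an individual. For $H=(H_g)_{g\ge0}$, put
$$Q=\mathcal L(H\mid G),\qquad P=\mathcal L(H\mid\mathbf V).$$
Under $P$, the process $H$ is a time-inhomogeneous Markov chain. Under the *quenched* law $Q$, it is in general not Markov.

### 1.2 Previous results

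Let $\Delta$ be the space of nonincreasing nonnegative sequences with sum at most $1$, with the product topology. Let $y(V)\in\Delta$ list each number $V_i/4N$ twice, in decreasing order. Write $\|\cdot\|$ for the Euclidean norm. The standard assumption on a sequence of models is
$$c\to0,\qquad c^{-1}\,\mathbb P(y(V)\in dy)\to\|y\|^{-2}\,\Xi(dy)\quad\text{vaguely on }\Delta\setminus\{0\},\tag{A}$$
where $\Xi$ is a measure on $\Delta\setminus\{0\}$ of mass $1-c_{\rm pair}\le1$. Let $\Psi$ be a Poisson process with intensity $dt\,\|y\|^{-2}\Xi(dy)$.

The main theorem of Alberti, Birkner, Fan and Wakeley [1] concerns one locus and fixed $n$. It states that under (A), the quenched finite-dimensional distributions of $(H_{\lfloor t/c\rfloor})_{t>0}$ converge in law to those of an inhomogeneous $(\Psi,c_{\rm pair})$-coalescent given $\Psi$. This extends work of Tyukin [11] on the Kingman case and of Diamantidis et al. [6] on samples of size two.

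Fan, Newman and Wakeley [7] then treated high selfing rates and overlapping generations, with convergence of random laws on Skorokhod space. Newman [10] extended the theorem of [1] to structured populations.

All of these are weak limit theorems without rates, for fixed sample size and rescaled time. They treat one locus or unlinked loci. A limit for linked loci is predicted in [1, §6.2], where a manuscript on it is announced; I have not seen that manuscript. For finite $N$, the simulations of Wakeley et al. [12] show pedigree effects in roughly the most recent $\log_2N$ generations.

### 1.3 New results

Let $h^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$, so that $h^2/2\le d_{\rm TV}\le h$. The letter $C$ denotes positive absolute constants. Put
$$\delta(n,c)=n\sqrt c+n^2c\log(1/c).$$

**Theorem 1.** *The following hold for every $N$, every law of $V$ and every sample.*

*(a) For one locus, $\mathbb E\,h^2(Q,P)\le C\,\delta(n,c)$.*

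*(b) For any $\ell$ and $\theta$, the laws $Q_T,P_T$ of $(H_0,\dots,H_T)$ satisfy*
$$\mathbb E\,h^2(Q_T,P_T)\le C(1+mcT)\,\delta(m,c).$$

No moment or convergence assumption is made. For one locus and fixed $n$, we get $\mathbb E\,d_{\rm TV}(Q,P)=O(c^{1/4})$.

In the next two theorems there is one locus, and the sampled chromosomes lie in distinct individuals.

**Theorem 2 (sharpness).** *For infinitely many $N$ there is a model with $c\sim1/N$ such that, for all $2\le n\le N$,*
$$\mathbb E\,h^2(Q,P)\ge C^{-1}\min\{1,\delta(n,c)\},\qquad \mathbb E\,d_{\rm TV}(Q,P)\ge C^{-1}c^{1/4}.$$

In the Wright–Fisher model, each child independently picks a uniform ordered pair of distinct parents. Here we can compare $Q$ with the fully averaged, or *annealed*, law $\mathcal L(H)$.

**Theorem 3 (sample size threshold).** *In the Wright–Fisher model with $n=n(N)$, we have $\mathbb E\,d_{\rm TV}(Q,\mathcal L(H))\to0$ if and only if $n^2\log N/N\to0$. If $n^2\log N/N\to\infty$, the expected distance tends to $1$.*

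For linked loci, assume
$$\theta(\omega)/c\to r(\omega)<\infty\quad\text{for each nonconstant }\omega\in\{0,1\}^\ell.\tag{R}$$
Define a process $\Pi^\infty$ on partitions of $[n]\times[\ell]$, started from the blocks $\{j\}\times[\ell]$. Given $\Psi$, it makes the following transitions.

- At an atom $(t,y)$ of $\Psi$, each block independently picks colour $i$ with probability $y_i$, and no colour with the remaining probability. Blocks of the same colour merge.
- Each pair of blocks merges at rate $c_{\rm pair}$.
- At rate $r(\omega)$, each block is divided according to the values of $\omega$ at the loci of its genes.

The sum of $\|y\|^2$ over the atoms in a bounded time interval is a.s. finite. So only finitely many of these atoms cause a transition, and the process is well defined, as in [1].

**Theorem 4 (quenched ancestral recombination graph).** *Fix $n,\ell,T$, and assume (A) and (R). Let $F$ be a bounded measurable function of the path on $[0,T]$ that is a.s. continuous at $\Pi^\infty$ in the Skorokhod topology. Then*
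$$\mathbb E\big[F\big((\Pi_{\lfloor t/c\rfloor})_{t\le T}\big)\,\big|\,G\big]\longrightarrow\mathbb E[F(\Pi^\infty)\mid\Psi]\quad\text{in distribution}.$$

The case $\ell=1$ contains the main theorem of [1]. The case $\ell=2$ is the limit predicted there.

**Method.** Earlier proofs compute joint limits of several genealogies in one pedigree, following Bolthausen and Sznitman [4]. We instead ask how well the genealogy so far locates the lineages in the pedigree. A Poincaré inequality bounds the Hellinger error in one generation by norms of the conditional laws of these locations (Section 3). Mendelian segregation contracts these norms (Section 4). Finally, we charge the errors to the at most $n-1$ lineages that are ever lost.

## 2. Tools

A lineage *collides* at a step if it has the same parent as another lineage. It *splits* if its genes go to both chromosomes of its parent. Put $x_i=V_i/2N$ and
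$$x(I)=\sum_{i\in I}x_i,\quad\gamma_I=\sum_{i\in I}x_i^2,\quad\gamma=\gamma_{[N]},\quad\kappa_a=\sum_ix_i\min(1,ax_i),\quad\bar\kappa(a)=\mathbb E\kappa_a .$$
Since $\sum V_i=2N$, $\sum V_i^2\ge4N$ and $V_i\le N$, we have
$$\gamma\ge\frac1N,\qquad c(V)\le\gamma\le4c(V),\qquad\frac1{4N}\le c\le\frac14,\qquad c\le\bar\kappa(a)\le4ac\quad(a\ge1).\tag{1}$$

If $z_1,\dots,z_k$ lie in distinct individuals, then
$$\mathbb P\big(f(z_1),\dots,f(z_k)\in I\mid V\big)\le x(I)^k,\tag{2}$$
with equality for $k=1$. This is Maclaurin's inequality for the $N$ numbers $|e\cap I|/2$, where $e$ runs through the listed pairs. If we reveal the parents of some individuals, the other individuals are still matched uniformly with the remaining pairs. So (2) persists, with $x$ computed from those pairs.

Two chromosomes of one individual have different parents. Hence, if there are at most $b$ lineages, then
$$\mathbb P(\text{a given lineage collides}\mid V)\le\sum_i\min(x_i,bx_i^2)=\kappa_b.\tag{3}$$

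We use that $h^2$ is convex and decreases under Markov kernels. The following chain rule is due to Jayram [9]; see also [8, Lemma D.2]. We include a short proof.

**Lemma 5.** *Let $Q,P$ be laws of a sequence with values in a finite set, with the same starting point. Let $h_g$ be the Hellinger distance between their conditional laws of term $g+1$ given the past. Then $h^2(Q,P)\le12\sum_gE_Qh_g^2$.*

*Proof.* It suffices to treat a finite horizon $T$. Let $Z_g$ be the square root of the likelihood ratio of $P$ to $Q$ up to time $g$. Under $Q$, the conditional mean of $Z_{g+1}$ given the past is $Z_g(1-h_g^2/2)$. Thus
$$h^2(Q,P)=2(1-E_QZ_T)=\sum_{g<T}E_Q[Z_gh_g^2].$$
Let $\tau$ be the first time that $Z_g\ge6$. The terms with $g<\tau$ contribute at most $6\sum E_Qh_g^2$. The others telescope and contribute at most
$$2E_Q[Z_\tau;\tau<T]\le\tfrac12E_Q(Z_{\tau\wedge T}-1)^2\le\tfrac12h^2(Q,P).\qquad\square$$

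A *swap* is an involution of $\mathcal C$ that exchanges the chromosomes of two individuals, in one of the two possible ways. A *flip* exchanges the two chromosomes of one individual. Give each swap the weight $w_\tau=1/N$, and each flip the weight $w_\tau=N^{-1/2}$. The moves that displace a given chromosome then have total weight at most $3$.

The next lemma is a signed form of the spectral gap bound for random transpositions [5].

**Lemma 6.** *For fixed $V$ and every real function $F$,*
$$\operatorname{Var}F(f)\le\sum_\tau w_\tau\,\mathbb E\big(F(f)-F(f\circ\tau)\big)_+^2 .$$

*Proof.* Reveal the oriented list entries assigned to individuals $u=1,\dots,N$ in turn. At stage $u$, choose $\tau$ uniformly from $2(N-u+1)$ moves: the identity, the flip of $u$, and the swaps of $u$ with individuals $v>u$.

Given the earlier stages, the entries assigned to $u$ under $f$ and $f\circ\tau$ are independent and uniform. Given also these two entries, each of the two maps is a uniform completion of its first $u$ stages. By Jensen's inequality, the $u$-th martingale increment of $F$ has variance at most $\frac12\mathbb E(F(f)-F(f\circ\tau))^2$.

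Sum over $u$ and average over all orderings of the individuals. Each swap receives weight at most $1/2N$, and each flip at most $(1+\log N)/4N\le N^{-1/2}/2$. Finally, $F(f)-F(f\circ\tau)$ has a symmetric law, so its positive part carries half of its second moment. $\square$

**Lemma 7.** *Suppose $Z\ge0$, $0\le R\le Z^2$ and $q=\mathbb EZ>0$. With $0/0=0$,*
$$\mathbb E[R/Z]\le\min\{q,\ 2(\mathbb ER+\operatorname{Var}Z)/q\}.$$

*Proof.* We always have $R/Z\le Z$. On $\{Z\ge q/2\}$ we have $R/Z\le2R/q$. The complement has probability at most $4\operatorname{Var}Z/q^2$, and there $R/Z\le q/2$. $\square$

## 3. One generation

In this section $V$ is fixed. The norm of a measure is the Euclidean norm of its mass function.

**Proposition 8.** *Let $2\le a\le N/2$. Let $X=(X_1,\dots,X_a)$ be random chromosomes in distinct individuals, independent of $f$. Let $Y$ be the partition of $[a]$ by the values $f(X_j)$. Put*
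$$\rho_j=\mathbb E\|\mathcal L(X_j\mid X_{-j})\|^2,\qquad\rho_{jk}=\mathbb E\|\mathcal L(X_j,X_k\mid X_{-jk})\|,$$
*where $X_{-j}$ and $X_{-jk}$ denote the remaining coordinates. Then*
$$\mathbb E\,h^2\big(\mathcal L(Y\mid f),\mathcal L(Y)\big)\le C(\kappa_a+\sqrt\gamma)\sum_{j\ne k}(\rho_j+\rho_{jk}).$$

Note that the norm in $\rho_{jk}$ is not squared.

*Proof.* **Step 1: reduction to conditional probabilities.** For an event $A$, write $\langle A\rangle=\mathbb E[\mathbb P(A\mid f,Y)^2]$. We will repeatedly refine the conditioning, using Jensen's inequality in the following form. If $\mathcal A\subset\mathcal A'$ and $\xi\ge0$ is $\mathcal A$-measurable, then
$$\mathbb E[\xi\,\mathbb P(A\mid\mathcal A)^2]\le\mathbb E[\xi\,\mathbb P(A\mid\mathcal A')^2].$$

Let $q_f(\eta)=\mathbb P(Y=\eta\mid f)$, and let $D_\tau$ be the event that replacing $f$ by $f\circ\tau$ changes $Y$. Then
$$\Big(\sqrt{q_f(\eta)}-\sqrt{q_{f\circ\tau}(\eta)}\Big)_+^2\le\frac{\mathbb P(Y=\eta,\,D_\tau\mid f)^2}{q_f(\eta)}.$$
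Every $F\ge0$ satisfies $\mathbb E(F-\sqrt{\mathbb EF^2})^2\le2\operatorname{Var}F$. Apply this and Lemma 6 to $F=\sqrt{q_f(\eta)}$, and sum over $\eta$:
$$\mathbb E\,h^2\big(\mathcal L(Y\mid f),\mathcal L(Y)\big)\le2\sum_\tau w_\tau\langle D_\tau\rangle.\tag{4}$$

Let $O_j$ be the set of all parents of the individuals that contain the $X_k$, $k\ne j$. Define the following events.

- $A^2_z$: some $X_j$ equals $z$, and the block of $j$ in $Y$ has size two.
- $A^3_z$: the same, with size at least three.
- $B^j_{z,z'}$: $X_j=z$, the block of $j$ is a singleton, and $f(z')\in O_j$.

Put $B_{z,z'}=\bigcup_jB^j_{z,z'}$. We claim that
$$D_\tau\subset\bigcup_{z:\,\tau z\ne z}\big(A_z^2\cup A_z^3\cup B_{z,\tau z}\big).$$
Indeed, suppose that no displaced $X_j$ collides under $f$. Then $Y$ can change only if $f(\tau X_j)=f(\tau X_k)$ for a displaced $X_j$ and some $k\ne j$. If $X_k$ is not displaced, then $f(\tau X_j)\in O_j$. If it is displaced, then $\tau X_j$ lies in the individual of $X_k$, and again $f(\tau X_j)\in O_j$.

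A move displaces at most four chromosomes. So (4) is at most $C(\Sigma_1+\Sigma_2+\Sigma_3)$, where
$$\Sigma_1=\sum_z\sum_{\tau:\,\tau z\ne z}w_\tau\langle B_{z,\tau z}\rangle,\qquad\Sigma_2=\sum_z\langle A^2_z\rangle,\qquad\Sigma_3=\sum_z\langle A^3_z\rangle .$$

**Step 2: an estimate for one lineage.** Let $\mu_j=\mathcal L(X_j\mid X_{-j})$. Let $\mathcal E_j$ be generated by $X_{-j}$ and the values of $f$ on the individuals containing these chromosomes. For an $\mathcal E_j$-measurable set $I\subset[N]$, put
$$Z_{j,I}=\sum_{z:\,f(z)\in I}\mu_j(z),\qquad R_{j,I}=\sum_{z:\,f(z)\in I}\mu_j(z)^2 .$$
Given $\mathcal E_j$, the events $\{f(z)\in I\}$ with $\mu_j(z)>0$ have a common probability $q$. By (2), they are negatively correlated across individuals. So $Z_{j,I}$ has conditional mean $q$ and variance at most $2q\|\mu_j\|^2$, while $R_{j,I}$ has mean $q\|\mu_j\|^2$. Lemma 7 gives
$$\mathbb E[R_{j,I}/Z_{j,I}\mid\mathcal E_j]\le6\|\mu_j\|^2.\tag{5}$$

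**Step 3: singletons.** By Cauchy–Schwarz, $\langle B_{z,z'}\rangle\le a\sum_j\langle B^j_{z,z'}\rangle$. In the $j$-th term, add $X_{-j}$ to the conditioning.

Given $(f,X_{-j})$, the block of $j$ is a singleton exactly when $f(X_j)$ lies in $I=[N]\setminus\{f(X_k):k\ne j\}$. This event determines $Y$. On it, $X_j$ has conditional law $\mu_j(z)\mathbf 1\{f(z)\in I\}/Z_{j,I}$. Also, for every $z$,
$$\sum_{\tau:\,\tau z\ne z}w_\tau\mathbf 1\{f(\tau z)\in O_j\}\le2x(O_j)+N^{-1/2}.$$
The right side is $\mathcal E_j$-measurable, and $\mathbb E[x(O_j)\mid X_{-j}]\le2\kappa_a$. By (5) and (1),
$$\Sigma_1\le a\sum_j\mathbb E\Big[\big(2x(O_j)+N^{-1/2}\big)\frac{R_{j,I}}{Z_{j,I}}\Big]\le Ca(\kappa_a+\sqrt\gamma)\sum_j\rho_j .$$

**Step 4: blocks of size at least three.** First add to the conditioning the parent of each such block. Let $n_i=\#\{k:f(X_k)=i\}$. The conditional probability of $A^3_z$ is now a sum over $j$ with at most $n_{f(z)}$ nonzero terms. Apply Cauchy–Schwarz.

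In the $j$-th term, refine the conditioning to $(f,Y,X_{-j})$, which determines the parents just revealed. With $n_i^j=\#\{k\ne j:f(X_k)=i\}$, this gives
$$\Sigma_3\le\sum_j\sum_i\mathbb E\Big[(n_i^j+1)\mathbf 1\{n_i^j\ge2\}\frac{R_{j,\{i\}}}{Z_{j,\{i\}}}\Big].$$
By (2), $\mathbb E[n_i^j\mathbf 1\{n_i^j\ge2\}\mid X_{-j}]\le\min(ax_i,a^2x_i^2)$. So (5) yields $\Sigma_3\le9a\kappa_a\sum_j\rho_j$.

**Step 5: an estimate for two lineages.** Fix $j\ne k$. Let $\nu=\mathcal L(X_j,X_k\mid X_{-jk})$, and let $v\ge1/N$ be the sum of the squared norms of its two marginals. Define $\mathcal E_{jk}$ like $\mathcal E_j$, using $X_{-jk}$. For $I\subset[N]$, let $I'=I\setminus\{f(X_l):l\ne j,k\}$, and put
$$\chi_{zw}=\mathbf 1\{f(z)=f(w)\in I'\},\qquad Z=\sum_{z,w}\nu(z,w)\chi_{zw},\qquad R=\sum_z\Big(\sum_w\nu(z,w)\chi_{zw}\Big)^2 .$$
We claim that
$$\mathbb E[R/Z\mid\mathcal E_{jk}]\le C\sqrt{\gamma_{I'}}\,(v+\|\nu\|).\tag{6}$$

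Condition on $\mathcal E_{jk}$. There are $N'=N-a+2\ge\max(4,N/2)$ unrevealed individuals. If $d_i$ of them are children of $i$, then
$$q:=\mathbb EZ=\sum_{i\in I'}\frac{d_i(d_i-1)}{4N'(N'-1)}\le4\gamma_{I'} .$$
Take $(z,w)$ and $(z',w')$ in the support of $\nu$. To bound $\mathbb E\chi_{zw}\chi_{z'w'}$, first reveal the parents of the individuals of $z$ and $w$.

- If the pairs occupy the same two individuals, the expectation is at most $q$.
- If they share exactly one individual, the remaining chromosome must have a specified parent $i\in I'$, one of whose children is already used. This has probability at most $(d_i-1)/(2(N'-2))\le2\sqrt q$. So the expectation is at most $2q^{3/2}$.
- If they share no individual, the expectation is at most $q^2\frac{N'(N'-1)}{(N'-2)(N'-3)}\le q^2(1+C/N)$.

The first two cases have $\nu\otimes\nu$-mass at most $C\|\nu\|^2$ and $Cv$ respectively. Only these two cases occur in $R$. Hence $\mathbb ER+\operatorname{Var}Z\le C(q\|\nu\|^2+q^{3/2}v)$. By Lemma 7,
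$$\mathbb E[R/Z]\le C\sqrt q\,v+C\min(q,\|\nu\|^2)\le C\sqrt q\,(v+\|\nu\|),$$
which proves (6).

**Step 6: blocks of size two.** Divide the parents into *cells*. Each parent with $x_i>1/a$ is a cell by itself. Group the others greedily into cells with $a^{-2}\le\gamma_I\le2a^{-2}$, leaving one final cell with $\gamma_I<a^{-2}$. Apart from the final cell, there are at most $\sum_i\min(ax_i,a^2x_i^2)=a\kappa_a$ cells.

Add to the conditioning the cell of the parent of each two-element block. If $f(z)\in I$, the conditional probability of $A_z^2$ is a sum over the ordered pairs $(j,k)$ that form a block in the cell $I$. Apply Cauchy–Schwarz, and in the $(j,k)$ term also condition on $X_{-jk}$.

Given $(f,X_{-jk})$, the pair $\{j,k\}$ is a block in $I$ exactly when $f(X_j)=f(X_k)\in I'$. This event determines $Y$ and the revealed cells. Let $U_I$ count the unordered pairs of indices outside $\{j,k\}$ that have a common parent in $I$. On this event, $I$ holds at most $1+U_I$ two-element blocks. With $R,Z$ as in Step 5, we obtain from (6)
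$$\Sigma_2\le\sum_{j\ne k}\sum_I\mathbb E\Big[2(1+U_I)\frac RZ\Big]\le C\sum_{j\ne k}\mathbb E\Big[(v+\|\nu\|)\sum_I(1+U_I)\sqrt{\gamma_{I'}}\Big].$$

Now condition on $X_{-jk}$ and bound the mean of the inner sum.

- For a grouped cell, (2) gives $\mathbb EU_I\le a^2\gamma_I\le2$. So it contributes at most $3\sqrt{\gamma_I}\le C/a$. The final cell contributes at most $3\sqrt\gamma$.
- A cell $\{i\}$ with $x_i>1/a$ contributes only if $i\in I'$, and then $U_I=0$. By (2), its contribution is at most $x_i(1-x_i)^{a-2}\le1/(a-1)$.

The mean of the inner sum is therefore at most $C(\kappa_a+\sqrt\gamma)$. Finally, $\mathbb E\|\nu\|=\rho_{jk}$, and $\mathbb Ev\le\rho_j+\rho_k$ by Jensen's inequality. Adding the bounds on $\Sigma_1,\Sigma_2,\Sigma_3$ completes the proof. $\square$

## 4. Proof of Theorem 1

We may assume $m\ge2$ and $m^2c\le1/16$, since otherwise the bounds are trivial. Then $m\le N/2$ by (1). Put $L=\lceil2\log_2(1/c)\rceil$, so that
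$$2^{-L}\le c/m\le\bar\kappa(b)/b\qquad(1\le b\le m).\tag{7}$$
Let $\mathcal F_g$ be generated by the parent maps and meioses of the steps before $g$. Let $Y_g$ partition the lineages of generation $g$ by their parents.

**Step 1: the chain rule.** Given $G$ and $\mathcal F_g$, the law of $H_{g+1}$ is a fixed function of $(H_g,Y_g)$, because distinct lineages use distinct new meioses. Given $\mathbf V$ and $\mathcal F_g$, the law of $Y_g$ depends only on $(H_g,V^g)$. By Lemma 5,
$$\mathbb E\,h^2(Q_T,P_T)\le12\sum_{g<T}\varepsilon_g,\qquad\varepsilon_g=\mathbb E\,h^2\big(\mathcal L(Y_g\mid G,H_{\le g}),\mathcal L(Y_g\mid V^g,H_g)\big).$$
This includes $T=\infty$. By convexity, whenever $\sigma(f_{<g},H_{\le g})\subset\mathcal G\subset\mathcal F_g$,
$$\varepsilon_g\le\mathbb E\,h^2\big(\mathcal L(Y_g\mid\mathcal G,f_g),\mathcal L(Y_g\mid\mathcal G,V^g)\big).\tag{8}$$
For $g<L$ we use only
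$$\varepsilon_g\le4\,\mathbb P(\text{some lineage collides at step }g)\le4m\bar\kappa(m).\tag{9}$$

Now fix $g\ge L$ and put $s=g-L$. Set $b=b_s$ if $\ell=1$, and $b=m$ otherwise. Then $b$ bounds the number of lineages from generation $s$ on. If $b=1$, there is no contribution to $\varepsilon_g$. In Steps 2–4 we condition on $\mathcal F_s$, assume $b\ge2$, and write $\bar\kappa=\bar\kappa(b)$.

**Step 2: good lineages.** Choose one gene in each lineage $j$ of generation $s$. Let $X_j(t)$ be its ancestral chromosome in generation $t$. Call a parent $i$ *small* if $x_i\le1/b$ at the step in question. For $s\le t\le g$, define
$$\pi_j^t(z)=\mathbb P\big(X_j(t)=z,\text{ and its parents at steps }s,\dots,t-1\text{ are all small}\ \big|\ f_s,\dots,f_{t-1}\big).$$
Mendelian segregation gives
$$\|\pi^{t+1}_j\|^2=\tfrac12\sum_{z,w}\pi_j^t(z)\pi_j^t(w)\,\mathbf 1\{f_t(z)=f_t(w)\text{ and this parent is small}\}.$$
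For $z\ne w$, the indicator has mean at most $\mathbb E\sum_{i:\,x_i\le1/b}x_i^2\le\bar\kappa/b$. Thus $\mathbb E\|\pi_j^{t+1}\|^2\le\frac12\mathbb E\|\pi_j^t\|^2+\frac12\bar\kappa/b$. Write $\pi_j=\pi_j^g$. By (7),
$$\mathbb E\|\pi_j\|^2\le2\bar\kappa/b.\tag{10}$$

Call $j$ *good* if

1. it neither collides nor splits at steps $s,\dots,g-1$;
2. its parents at these steps are all small; and
3. $\pi_j(X_j(g))\le1/(bL)$.

Let $J$ be the set of good lineages. Let $\beta$ be the expected number of lineages of generation $s$ that are not good. Let $d$ be the expected number of splits at steps $s,\dots,g-1$.

By (3), the expected number of lineages violating condition 1 is at most $d+bL\bar\kappa$. A lineage violates condition 2 with probability at most $L\bar\kappa$. It satisfies condition 2 but not condition 3 with probability at most $bL\,\mathbb E\|\pi_j\|^2\le2L\bar\kappa$. Hence
$$\beta\le d+4bL\bar\kappa.\tag{11}$$

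Let $\mathcal G$ be generated by $\mathcal F_s$, the maps $f_s,\dots,f_{g-1}$, the set $J$, and the paths up to generation $g$ of all genes outside the good lineages. It determines $H_{\le g}$, so it is admissible in (8).

The chromosomes $(X_j(g))_{j\in J}$ lie in distinct individuals. Let $\rho_j,\rho_{jk}$ be the quantities of Proposition 8 for their conditional law given $\mathcal G$.

**Step 3: the conditional locations are spread out.** Let $\mathcal W_j$ be generated by $f_s,\dots,f_{g-1}$ and the paths up to generation $g$ of all genes outside lineage $j$. Put
$$\mu(z)=\mathbb P(j\in J,\ X_j(g)=z\mid\mathcal W_j),\qquad|\mu|=\sum_z\mu(z).$$

Given the parent maps, the revealed paths constrain only the meioses along those paths. A good lineage uses none of these meioses. So the conditional probability that $j$ is good and follows a given feasible path is at most $2^{-L}$. This is exactly the probability of that path given only the parent maps. Therefore
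$$\mu\le\pi_j,\qquad\max_z\mu(z)\le1/(bL).$$

On $\{j\in J\}$, lineage $j$ collides with no other lineage. So on this event, $\mathcal W_j$ determines $J$, the rest of $\mathcal G$, and the locations of the other good lineages. By Jensen's inequality,
$$\mathbb E[\rho_j;\,j\in J]\le\mathbb E\frac{\|\mu\|^2}{|\mu|}=\mathbb E\Big[\|\mu\|^2+(1-|\mu|)\frac{\|\mu\|^2}{|\mu|}\Big]\le\frac{2\bar\kappa}b+\frac{\mathbb P(j\notin J)}{bL}.$$

For $j\ne k$, define $\mathcal W_{jk}$ in the same way, omitting both lineages. Two good lineages use disjoint sets of meioses, so
$$\nu(z,w):=\mathbb P(j,k\in J,\ X_j(g)=z,\ X_k(g)=w\mid\mathcal W_{jk})\le\pi_j(z)\pi_k(w).$$
Jensen's inequality and (10) give
$$\mathbb E[\rho_{jk};\,j,k\in J]\le\mathbb E\|\nu\|\le\mathbb E\big[\|\pi_j\|\|\pi_k\|\big]\le2\bar\kappa/b .$$
Summing and using (11), we get
$$\mathbb E\sum_{j\ne k\in J}(\rho_j+\rho_{jk})\le4b\bar\kappa+\beta/L\le8b\bar\kappa+d/L.\tag{12}$$

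**Step 4: the error at step $g$.** Let $Y^\circ$ group the good lineages by their parents, and leave all other lineages of generation $g$ as singletons. The expected number of these other lineages is at most $\beta+d$. Since $f_g$ is independent of $\mathcal F_g$, (3) gives
$$\mathbb P(Y^\circ\ne Y_g)\le(\beta+d)\bar\kappa .$$

By the triangle inequality for $h$ and the bound $h^2\le2d_{\rm TV}$, the right side of (8) is at most
$$12\,\mathbb P(Y^\circ\ne Y_g)+3\,\mathbb E\,h^2\big(\mathcal L(Y^\circ\mid\mathcal G,f_g),\mathcal L(Y^\circ\mid\mathcal G,V^g)\big).$$
The last distance vanishes when $|J|\le1$. Otherwise, apply Proposition 8 given $(\mathcal G,V^g)$, with $a=|J|\le b$. The matrix $V^g$ is independent of $\mathcal F_g$, and $\mathbb E\sqrt\gamma\le2\sqrt c$. By (11) and (12), the last display is at most
$$C(\sqrt c+L\bar\kappa)(b\bar\kappa+d/L).$$
Remove the conditioning on $\mathcal F_s$. If $S_t$ is the number of splits at step $t$, we obtain
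$$\varepsilon_g\le C\big(\sqrt c+L\bar\kappa(m)\big)\,\mathbb E\Big[b\bar\kappa(b)\mathbf 1\{b\ge2\}+\frac1L\sum_{t=g-L}^{g-1}S_t\Big].\tag{13}$$

**Step 5: summation for one locus.** Here $S_t=0$. We show that
$$\sum_{s\ge0}\mathbb E\big[b_s\bar\kappa(b_s)\mathbf 1\{b_s\ge2\}\big]\le Cn.\tag{14}$$

Suppose that $a\ge2$ individuals carry lineages in generation $s$, and choose one lineage in each. If $n_i$ of the chosen lineages have parent $i$, the expected number of them lost by coalescence in $i$ is
$$n_i-2+2^{1-n_i}\ge\tfrac14n_i\mathbf 1\{n_i\ge2\}.$$
Suppose $V_i\ge2$, and condition on one chosen lineage having parent $i$. Each other chosen lineage then has parent $i$ with probability $(V_i-1)/(2(N-1))\ge x_i/2$. By (2),
$$\mathbb E[n_i\mathbf 1\{n_i\ge2\}\mid V]\ge ax_i\big(1-(1-x_i/2)^{a-1}\big)\ge\tfrac18ax_i\min(1,ax_i).$$
The parents with $V_i\ge2$ carry at least half of the mass of $x$, and they have the largest $x_i$. So they account for at least half of $\kappa_a$. Since $a\ge b_s/2$,
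$$\mathbb E[b_s-b_{s+1}\mid\mathcal F_s]\ge\tfrac1{64}a\bar\kappa(a)\ge\tfrac1{256}b_s\bar\kappa(b_s).$$

The decrements $b_s-b_{s+1}$ sum to at most $n$. This bounds the terms of (14) with $a\ge2$. In a remaining term, exactly two lineages are left and they share an individual. The next generation then has two lineages in distinct individuals, so these terms at most double the sum. This proves (14).

Combining (9), (13) and (14) gives $\mathbb E\,h^2(Q,P)\le Cn(\sqrt c+L\bar\kappa(n))$. By (1), this proves (a).

**Step 6: summation for several loci.** Let $\ell\ge2$, so that $b=m$. If $k_t$ lineages collide at step $t$, then $b_{t+1}\ge b_t+S_t-2k_t$. By (3),
$$\mathbb E\sum_{t<T}S_t\le m+2Tm\bar\kappa(m).$$
So (9) and (13) give
$$\mathbb E\,h^2(Q_T,P_T)\le Cm\big(\sqrt c+L\bar\kappa(m)\big)\big(1+T\bar\kappa(m)\big).$$
By (1), this proves (b). $\square$

## 5. Sharpness and the Wright–Fisher threshold

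In this section there is one locus, and the sample lies in distinct individuals. Given $G$, let $H'$ have law $P$. The means of $h^2(Q,P)$ and $d_{\rm TV}(Q,P)$ equal the corresponding distances between the laws of $(G,H)$ and $(G,H')$.

**Lemma 9.** *Let $t=\lfloor\frac14\log_2(1/c)\rfloor$. Both $\mathbb E\,h^2(Q,P)$ and $\mathbb E\,d_{\rm TV}(Q,P)$ are at least $\mathbb P(b_t<n)-2\sqrt c$. The same holds with $\mathcal L(H)$ in place of $P$.*

*Proof.* Call two sampled chromosomes *related* if ancestral paths from them can reach a common individual by generation $t$. Each has at most $2^g$ possible ancestral chromosomes in generation $g$. By (2), a given pair is related with probability at most $\sum_{g<t}4^g\gamma(V^g)$, given $\mathbf V$. This sum has mean at most $2\sqrt c$.

Consider the event that an unrelated pair has coalesced by generation $t$. It is impossible for $(G,H)$. For $(G,H')$, take the lexicographically first pair that has coalesced by then, if there is one. Since $H'$ and $G$ are independent given $\mathbf V$, the event has probability at least $\mathbb P(b_t<n)-2\sqrt c$. This bounds both distances from below. The same argument applies when $H'$ has law $\mathcal L(H)$ and is independent of $G$. $\square$

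### Proof of Theorem 3

Here $c=1/2N$. Consider an auxiliary model of size $N'=k\binom N2$ with a deterministic offspring matrix: $V_{ij}=k$ for distinct $i,j\le N$, and $V_{ij}=0$ otherwise. In this model $P=\mathcal L(H)$, and lineages started in $[N]$ stay in $[N]$.

As $k\to\infty$, the parent map restricted to the individuals $[N]$ converges in law to the Wright–Fisher parent map. The pair coalescence probability tends to $1/2N$. On a finite horizon, the quenched law is a fixed function of the restricted maps, which take finitely many values. So the bound of Theorem 1(a) passes to the limit. Letting the horizon grow, we get
$$\mathbb E\,h^2(Q,\mathcal L(H))\le C\,\delta(n,1/2N)$$
for the Wright–Fisher model. This tends to $0$ if $n^2\log N/N\to0$.

Conversely, let $n\ge3$. Until the first coalescence, at least $\lceil n/2\rceil$ individuals carry lineages. Choose one lineage in each. These pick independent uniform ancestral chromosomes, so
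$$\mathbb P(b_t<n)\ge1-\exp(-tn^2/32N).$$
Lemma 9 now gives the remaining assertions. $\square$

### Proof of Theorem 2

Let $K$ be a large multiple of $4$, and let $N=K^2$. The matrix $V$ is deterministic. One *large couple* has $K$ children, and $(N-K)/4$ further disjoint couples have four children each. Relabelling the parents uniformly would make $V$ exchangeable without changing any distance. We have
$$c=\frac{N-K}{N(N-1)}\le\frac1N,\qquad c\sim\frac1N .$$

Call the $N_f=2+(N-K)/2$ members of couples *fertile*, and put $p=N_f/N\in[\frac13,\frac12]$. For $g\ge1$, every individual that carries a lineage is fertile. Let $\zeta_g$ be the number of fertile individuals in generation $g$ that are children of the large couple. The $\zeta_g$ are i.i.d. hypergeometric, with mean $pK$ and variance asymptotic to $K/4$. The proof uses that $\zeta_g$ is biased upwards when a coalescence occurs at step $g$.

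**Hellinger distance.** Put $\epsilon=1/256$. Passing to a subsample decreases the distance, so we may assume $2\le n\le\epsilon K$.

Let $a_g$ be the number of individuals carrying lineages in generation $g$, and let $k_g$ of them be children of the large couple. Put $I_g=\mathbf 1\{b_{g+1}<b_g\}$ and $u_g=a_g(a_g-1)/N$. Given $\mathcal F_g$,
$$\mathbb E\,k_g(k_g-1)=\frac{K}{K+1}u_g,\qquad\mathbb P(k_g\ge2)\ge\mathbb E\binom{k_g}2-2\,\mathbb E\binom{k_g}3\ge\frac{u_g}8 .$$
Two lineages in full siblings coalesce with probability $1/4$. So, still given $\mathcal F_g$,
$$\frac{u_g}{32}\le\mathbb EI_g\le\mathbb E(b_g-b_{g+1})\le2u_g,\qquad\mathbb E[I_gk_g]\ge\frac{u_g}{16},\qquad\mathbb E[I_gk_g^2]\le4u_g.\tag{15}$$
The last bound uses $k^2\le1+2k(k-1)$. Let $U=\mathbb E\sum_{g\ge1}u_g$. Eventually one lineage remains, and $\mathbb Eb_1-1\ge n-1-n^2c/2\ge n/4$. So (15) gives $n/8\le U\le32n$.

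Consider the statistic
$$W=\sum_{g\ge1}I_g(\zeta_g-pK),$$
which has at most $n$ nonzero terms. Let $W'$ be the same function of $(G,H')$. Since $H'$ is independent of $G$, we have $\mathbb EW'=0$ and $\mathbb EW'^2\le nK$.

To study $W$, condition on all ancestral paths and on the parents of all individuals they visit. The $\zeta_g$ remain independent, and $\zeta_g-k_g$ is hypergeometric with variance at most $K$. The conditional mean of $\zeta_g-pK$ is
$$(1-p)\Big(k_g-\frac{(K-k_g)a_g}{N-a_g}\Big)\in\big[\tfrac12k_g-2\epsilon,\ k_g\big].$$
By (15) and Cauchy–Schwarz,
$$\mathbb EW\ge\big(\tfrac1{32}-4\epsilon\big)U\ge n/C,\qquad\mathbb EW^2\le nK+CnU\le CnK .$$
Cauchy–Schwarz also gives
$$(\mathbb EW-\mathbb EW')^2\le2(\mathbb EW^2+\mathbb EW'^2)\,\mathbb E\,h^2(Q,P).$$
Therefore
$$\mathbb E\,h^2(Q,P)\ge n/(CK)\ge n\sqrt c/C.\tag{16}$$

For $n\ge3$, the first inequality of (15) gives $\mathbb P(b_t<n)\ge1-\exp(-tn^2/CN)$. By Lemma 9,
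$$\mathbb E\,h^2(Q,P)\ge C^{-1}\min\{1,n^2c\log(1/c)\}-2\sqrt c .$$
Adding a suitable multiple of (16) proves the first claim. For $n=2$, (16) alone suffices.

**Total variation.** It suffices to take $n=2$. Let $\tau$ be the step at which the two lineages coalesce, so that $\mathbb P(\tau\ge1)=1-c$.

Given $\tau=g\ge1$, the lineages occupy two fertile siblings in generation $g$. The large couple accounts for exactly a quarter of all sibling pairs. Let $\zeta$ have the unconditional law of $\zeta_g$. By Bayes' formula, the law of $\zeta_\tau$ given $\tau\ge1$ has density
$$\Lambda(z)=\frac14\,\frac{z(z-1)}{\mathbb E\,\zeta(\zeta-1)}+\frac34\,\frac{(N_f-z)(N_f-z-1)}{\mathbb E\,(N_f-\zeta)(N_f-\zeta-1)}$$
with respect to the law of $\zeta$. For $(G,H')$, the corresponding density is $1$. Uniformly in $0\le z\le K$,
$$\Lambda(z)-1=\frac{z-pK}{2pK}+O\Big(\frac1K+\frac{(z-pK)^2}{K^2}\Big).$$
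The central limit theorem for the hypergeometric law gives $\mathbb E|\zeta-pK|\ge\sqrt K/C$. Hence
$$\mathbb E\,d_{\rm TV}(Q,P)\ge\tfrac12(1-c)\,\mathbb E|\Lambda(\zeta)-1|\ge K^{-1/2}/C\ge c^{1/4}/C.\qquad\square$$

## 6. Proof of Theorem 4

By Theorem 1(b), we may condition on $\mathbf V$ instead of $G$. As in [1], we separate large reproduction events from small ones. Implicit constants in this section may depend on $m,T,r,F$, but not on $V$.

**Step 1: a chain on partitions.** Let $A(V)$ be the transition matrix of $\Pi$, given $V$, when all lineages lie in distinct individuals. Let $\widehat\Pi$ be the chain with matrices $A(V^g)$, started from $\Pi_0$.

Given $\mathbf V$ and the past, a collision or a split occurs at step $g$ with probability $O(e_g)$, where $e_g=\gamma(V^g)+c$. For $g\ge1$, two lineages share an individual only if there was such an event at step $g-1$. So, given $\mathbf V$, we can couple $\Pi$ and $\widehat\Pi$ to agree up to generation $T/c$, except with probability
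$$O\Big(e_0+\sum_{1\le g\le T/c}e_{g-1}e_g\Big).$$
This has mean $O(c)$. It therefore suffices to treat $F_N=F\big((\widehat\Pi_{\lfloor t/c\rfloor})_{t\le T}\big)$.

**Step 2: expansions.** Let $\mathsf P(y)$ be the transition matrix of $\Pi^\infty$ at an atom with mark $y$. It is continuous on $\Delta$ [2, §2.3], and $\mathsf P(y)=\mathsf I+O(\|y\|^2)$. Let $\mathsf K$ generate pair mergers at rate one, and let $\mathsf R$ generate the divisions at rates $r(\omega)$. Then
$$A(V)=\mathsf P(y(V))+O(c),\tag{17}$$
$$A(V)=\mathsf I+c(V)\mathsf K+c\mathsf R+O\big(\gamma\max_ix_i+c\gamma\big)+o(c).\tag{18}$$

For (17), sampling the listed pairs with or without replacement differs by $O(1/N)=O(c)$, and a nonconstant meiosis has probability $O(c)$.

For (18), two different pairs of lineages collide with probability $O(\sum x_i^3+\gamma^2)=O(\gamma\max x_i)$. A collision together with a nonconstant meiosis has probability $O(c\gamma)$. Two nonconstant meioses have probability $O(c^2)$.

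Write $y=y(V)$. Fix $\epsilon>0$ with $\Xi(y_1=\epsilon)=0$, and put $\bar A=\mathbb E[A(V)\mid y_1\le\epsilon]$. We claim that
$$\frac{\bar A-\mathsf I}c\longrightarrow\mathsf G_\epsilon:=c_{\rm pair}\mathsf K+\mathsf R+\int_{0<y_1\le\epsilon}(\mathsf P(y)-\mathsf I)\frac{\Xi(dy)}{\|y\|^2}.\tag{19}$$
Take $0<\eta<\epsilon$ with $\Xi(y_1=\eta)=0$. On $\{\eta<y_1\le\epsilon\}$, use (17) and (A). On $\{y_1\le\eta\}$, use (18). After division by $c$, its error has mean $O(\eta)+o(1)$. Since $c(V)=\|y\|^2+O(1/N)$, assumption (A) gives
$$c^{-1}\,\mathbb E[c(V);\,y_1\le\eta]\to1-\Xi(y_1>\eta).$$
Letting $\eta\downarrow0$ proves (19).

**Step 3: conditioning on the large steps.** Call step $g$ *large* if $y_1(V^g)>\epsilon$. Let $\Psi^N_\epsilon$ consist of the points $(gc,y(V^g))$ of the large steps up to time $T$. By (A), it converges in law to the restriction $\Psi_\epsilon$ of $\Psi$ to $[0,T]\times\{y_1>\epsilon\}$. The limit a.s. has finitely many atoms, at distinct times in $(0,T)$.

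Given $\Psi^N_\epsilon$, the chain $\widehat\Pi$ has transition matrix $\mathsf P(y)+O(c)$ at the large steps and $\bar A$ at all others. Given $\Psi_\epsilon$, the process $\Pi^\infty$ has transition matrix $\mathsf P(y)$ at the atoms and generator $\mathsf G_\epsilon$ between them.

Use Skorokhod's representation to make the point processes converge almost surely. The state space is finite, so (19) gives almost sure weak convergence of the conditional path laws. Thus
$$\mathbb E[F_N\mid\Psi^N_\epsilon]\to\mathbb E[F(\Pi^\infty)\mid\Psi_\epsilon]\quad\text{in distribution}.\tag{20}$$

**Step 4: removing the cutoff.** Given $\Psi^N_\epsilon$, the matrices $V^g$ are independent. Resample one of them. At a large step, this changes $\mathbb E[F_N\mid\mathbf V]$ by $O(c)$, by (17). At any other step, the change is $O(\gamma+\gamma'+c)$, where $\gamma'$ belongs to the resampled matrix. There $\gamma^2\le2\epsilon\gamma$, and likewise for $\gamma'$. The Efron–Stein inequality gives
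$$\limsup_{N\to\infty}\ \mathbb E\big(\mathbb E[F_N\mid\mathbf V]-\mathbb E[F_N\mid\Psi^N_\epsilon]\big)^2=O(\epsilon).$$
As $\epsilon\downarrow0$, martingale convergence gives $\mathbb E[F(\Pi^\infty)\mid\Psi_\epsilon]\to\mathbb E[F(\Pi^\infty)\mid\Psi]$. Together with (20), this proves the theorem. $\square$

To recover the main theorem of [1], take $\ell=1$ and let $F$ be the indicator of a finite-dimensional event at times in $(0,T)$. This is allowed because $\Pi^\infty$ a.s. does not jump at a fixed time. At each such time, two lineages share an individual with probability $O(c)$. So the convergence also holds with $H$ in place of $\Pi$.
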